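# The Direct Unfolding of the Gluon Density from Jet Production beyond Leading Order

Claude

*Autonomous unpublished manuscript*

**Abstract:** We show that the gluon density can be extracted from (2+1) jet production in deeply inelastic scattering beyond leading order without a fit, a parametrization or a regularization. The method uses the distribution of the visible longitudinal momentum and admits non-factorizing acceptance cuts. The equation for the $\overline{\rm MS}$ gluon density is solved exactly, and the solution is stable for every value of $\alpha_s$. For any bin width, the statistical and systematic error bands exceed those of a leading-order unfolding by at most a factor $1+O(\sqrt{\alpha_s})$. The results are derived in next-to-leading order, and in every higher fixed order from the standard factorization of soft radiation.

## 1 Introduction

Jet production in deeply inelastic scattering gives access to the proton's gluon density already in lowest order, through photon–gluon fusion. In that order the jets fix the momentum fraction $\xi$ of the incoming parton, and the density can be unfolded directly [1]. In next-to-leading order (NLO) the parton-level cross-section is a distribution, and $\xi$ is no longer measured. Graudenz, Hampel and Vogt [2] concluded that a fit is then required. They made it feasible with the Mellin technique of Ref. [3], and studied the error band of a parametrized gluon density in two scenarios for HERA.

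Fits have since become much faster [4], and jet data are now analysed in next-to-next-to-leading order (NNLO) [5]. They still rest on a parametrization, as does the recent unbinned approach of Ref. [6]. Parton densities can also be expressed through structure functions [7]. There the lowest-order gluon kernels of $\partial F_2/\partial\ln Q^2$ and $F_L$ fall like $1/N$ and $1/N^2$ in Mellin space, so the data have to be differentiated. Hänninen [8] has formulated a parametrization-free reconstruction from structure functions. It is regularized by smoothness, and the existence and uniqueness of its solution are left open.

Here we show that direct unfolding from jets survives the radiative corrections. In Section 2 we find that, for a narrow forward cone, the NLO cross-section is a pointwise product of universal densities and hard factors. In Sections 3 and 4 we solve the fixed-order equation exactly for a cone of finite size, and prove existence, uniqueness and stability. Section 5 gives the error bands in closed form and shows that the statistical one is optimal. We know of no earlier stability result of this kind beyond leading order.

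Several ingredients are known. The kernel in Eq. (2) is, up to endpoint terms, the collinear remnant of Ref. [9] and the beam function with an angular cut of Ref. [10]. Absorbing such a remnant into the parton densities is the idea of the Krk scheme [11]. Candido et al. [12] inverted the leading large-$x$ term of a one-loop inclusive coefficient function exactly and treated the rest as a perturbation. We follow this strategy, and supply the estimates needed for cuts, for higher orders and for arbitrary coupling. The invertibility of a lattice matching kernel is discussed in Ref. [13].

## 2 The Visible Momentum Fraction in Next-to-Leading Order

We consider photon exchange and massless partons. Let $P$ and $\ell$ be the proton and lepton momenta, $E_p$ the proton energy, and $s=2P\cdot\ell$. A particle of momentum $k$ carries the fraction $\xi_k=k\cdot\ell/P\cdot\ell$. A hadron or parton is called *visible* if its angle to the proton beam exceeds $\theta_0$. We define

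$$\zeta=\xi_{\ell'}+\sum_{k\ {\rm visible}}\xi_k ,\qquad M=2E_p\tan(\theta_0/2),$$

where $\ell'$ is the scattered lepton. The variable $\zeta$ is infra-red safe, and $1-\zeta$ is the missing longitudinal momentum used in the modified JADE scheme [3]. Momentum conservation gives $z\equiv\zeta/\xi\le1$.

The jet definition and the cuts are described by a bounded, infra-red-safe function $w$ of $\ell'$ and the visible momenta. We impose three conditions.

**(a)** The function $w$ vanishes for fewer than two visible partons. Its ordinary $\overline{\rm MS}$ parton-level cross-sections $\hat\sigma_j(\xi)$ in NLO are bounded in $\xi$.

**(b)** For two visible partons $p_1,p_2$, the support of $w$ lies in a compact set on which $Q^2>0$, $p_1\cdot p_2>0$, and both partons are strictly outside the cone.

**(c)** Let $V=\ell'+p_1+p_2$. Map this three-particle phase space onto a fixed one, $\Phi$, by a boost and a rescaling, so that $w$ becomes $w_V(\Phi)$. Then $\int d\Phi\,|w_V-w_{V'}|\le{\rm const}\,|V-V'|$.

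Condition (c) allows sharp cuts in the laboratory frame, provided that their boundaries in $\Phi$ move at a bounded rate with $V$.

The factorization scale $\mu$ is fixed for the event sample, and $a=\alpha_s/2\pi$ counts orders relative to the Born term. The measured distribution is

$$Y(\zeta)\equiv\frac{d\sigma}{d\zeta}=\sum_j\int_\zeta^1\frac{dz}{z}\,\sigma_j(\zeta,z)\,f_j(\zeta/z), \tag{1}$$

where $\sigma_j=d\hat\sigma_j/dz$ at $\xi=\zeta/z$. In leading order $\sigma_j=B_j(\zeta)\,\delta(1-z)$. By (b) and (c), the Born cross-sections $B_j$ are Lipschitz continuous.

Let $D_m=[\ln^m(1-z)/(1-z)]_+$, and let $P_{ij}$ be the one-loop splitting functions. With $C_q=C_F$ and $C_g=C_A$, we define

$$K_{ij}=P_{ij}\ln\frac{\zeta^2M^2}{\mu^2}+4C_i\delta_{ij}\Big[D_1-\frac{\ln z}{1-z}\Big]+2P^{\rm reg}_{ij}\ln\frac{1-z}{z}-P'_{ij}. \tag{2}$$

The regular parts and the $O(\epsilon)$ parts of the splitting functions in $4-2\epsilon$ dimensions are:

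| $ij$ | $P^{\rm reg}_{ij}$ | $P'_{ij}$ |
|---|---|---|
| $qq$ | $-C_F(1+z)$ | $-C_F(1-z)$ |
| $qg$ | $T_R[z^2+(1-z)^2]$ | $-2T_Rz(1-z)$ |
| $gq$ | $C_F[1+(1-z)^2]/z$ | $-C_Fz$ |
| $gg$ | $2C_A[1/z-2+z(1-z)]$ | $0$ |

**Theorem 1.** *Under conditions (a)–(c), in NLO,*

$$\sigma_j=H_j(\zeta)\,\delta(1-z)+a\Big[\sum_iB_i(\zeta)K_{ij}(\zeta,z)+S_j(\zeta)D_0(z)+R_j(\zeta,z)\Big]. \tag{3}$$

*The functions $(H_j-B_j)/a$, $S_j$ and $R_j$ are bounded. If $M\to0$ with the two-parton cuts held fixed, $S_j$ and $R_j$ are $O(M)$. They are $O(M^2)$ if $w$ is smooth.*

*Proof.* All configurations with only visible partons have $z=1$. By (a), the only other contribution has two visible partons and one parton $k$ in the cone. We write

$$k=(\xi-\zeta)\big(P+u+r^2\ell/s\big),\qquad r=|u|<M,$$

with a transverse vector $u$. For the incoming parton $p=\xi P$ we have $2p\cdot k=\xi(\xi-\zeta)r^2$, and $k_T=(\xi-\zeta)r$. The visible momentum differs from $V_0=\zeta P+\ell$ by $O((1-z)r)$.

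Consider the denominators of the tree-level matrix element on the set in (b).

- The invariants $Q^2$, $p\cdot p_{1,2}$, $p_1\cdot p_2$ and $(p_1+p_2+k)^2$ are bounded away from zero.
- For a sum $k'$ of two outgoing partons, $-(p-k')^2=(1-\xi_{k'}/\xi)\,2p\cdot k'+k_T'^2\ge2Q^2\,P\cdot k'/s$, because $\xi_{\ell'}=Q^2/s$. This is bounded away from zero, since $k'$ contains a visible parton.
- The products $k\cdot p_{1,2}$ equal $1-z$ times a non-vanishing function.

Hence $k_T^2|{\cal M}|^2$ is a smooth function divided by powers of $1-z$ and $r$. The soft and collinear limits [14] show that it is bounded as $z\to1$ at fixed $r$, and as $r\to0$ at fixed $z$. These powers therefore cancel, and the function is smooth in $z$, $r$ and $u/r$ up to $z=1$ and $r=0$.

Let $J$ be $k_T^2|{\cal M}|^2/(8\pi\alpha_s)$ times the flux factor and the Jacobian of the map to $\Phi$. We include in $J$ a smooth cut-off which equals one on the support of $w$ and vanishes outside a slightly larger set of type (b). Let $h_j(\zeta,z,r)$ be the azimuthal average of $\int d\Phi\,J\,w_V$. The contribution of the cone is

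$$\frac{a}{1-z}\,\frac{e^{\epsilon\gamma_E}}{\Gamma(1-\epsilon)}\Big(\frac{\xi-\zeta}{\mu}\Big)^{-2\epsilon}\int_0^M\frac{2\,dr}{r^{1+2\epsilon}}\;h_j(\zeta,z,r). \tag{4}$$

The collinear limit gives $h_j(\zeta,z,0)=(1-z)\sum_iB_i\,[P_{ij}+\epsilon P'_{ij}+O(\epsilon^2)]$, with $B_i$ in $4-2\epsilon$ dimensions. For this term the integral over $r$ is $-M^{-2\epsilon}/\epsilon$. We add the counterterm $(a/\epsilon)\sum_iB_iP_{ij}$ and use

$$\xi-\zeta=\zeta\,\frac{1-z}{z},\qquad (1-z)^{-1-2\epsilon}=-\frac{\delta(1-z)}{2\epsilon}+D_0-2\epsilon D_1+\dots$$

The result is $a\sum_iB_iK_{ij}$, up to a multiple of $\delta(1-z)$.

For the rest, put $\Delta(z,r)=h_j(\zeta,z,r)-h_j(\zeta,z,0)$ and split $w_V=w_{V_0}+(w_V-w_{V_0})$. The first part gives a smooth function of $z$ and $r$. The second contributes $O((1-z)r)$ by (c). Thus

$$|\Delta(1,r)|\le{\rm const}\;r,\qquad|\Delta(z,r)-\Delta(1,r)|\le{\rm const}\,(1-z)\,r .$$

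If $w$ is smooth, then $h_j$ is smooth and even in $r$, so $r$ may be replaced by $r^2$ in these bounds. Equation (3) and the estimates follow with

$$S_j=2\int_0^M\frac{dr}{r}\,\Delta(1,r),\qquad R_j=2\int_0^M\frac{dr}{r}\,\frac{\Delta(z,r)-\Delta(1,r)}{1-z}.$$

Finally, the coefficient of $\delta(1-z)$ is fixed by the identity

$$\hat\sigma_j(\xi)=\int_0^1dz\,\sigma_j(z\xi,z). \tag{5}$$

Like $B_i$, the function $S_j$ is Lipschitz in $\zeta$ by (c). All terms vanish for $\zeta<Q^2_{\min}/s$. The bracket in Eq. (3) therefore makes a bounded contribution to Eq. (5), and $H_j$ is finite and bounded by (a). ∎

Equation (5) gives $H_j$ from the output of an existing NLO program and tree-level integrals. For Lipschitz-continuous densities, Theorem 1 implies

$$Y(\zeta)=\sum_iH_i(\zeta)F_i(\zeta)+O(aM)+O(a^2),\qquad F_i=f_i+a\sum_jK_{ij}\otimes f_j . \tag{6}$$

The densities $F_i$ do not depend on the jet definition or the acceptance cuts, nor, to this order, on $\mu$. In the scheme that they define, the integrand of the factorization formula is observable. Subtracting the quark terms and dividing by $H_g$ yields $F_g$ point by point, just as in leading order.

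Equation (6) is useful when the cone is narrow compared with the jet angles and the recoil $(\xi-\zeta)M$ is small, while $\zeta M$ is still a perturbative scale. These requirements can conflict in practice. From now on we keep $M$ finite and neglect no term of Eq. (3).

## 3 The Structure of Higher Orders

We extract $g=f_g$ on an interval $I=[\zeta_0,\zeta_1]$ on which $B\equiv B_g$ is bounded away from zero. As in Ref. [2], the quark densities are taken as known. Equation (1) then reads

$$Y=Y_0+Tg ,$$

where $Y_0$ contains the quarks and, if $\zeta_1<1$, the gluons with $\xi>\zeta_1$. The latter enter only at relative order $a$. Gluons with $\xi<\zeta_0$ do not enter at all.

Let $t=\ln(\zeta_1/\zeta)\in[0,t_0]$ and $\tau=-\ln z$. We denote a convolution in $t$ by its Mellin transform. Thus $N^{-\nu}$ has the kernel $\tau^{\nu-1}/\Gamma(\nu)$, and we put $L=\ln N$. An operator is called *regular* if it has the form

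$$(Af)(t)=\alpha(t)f(t)+\int_0^td\tau\,\rho(t,\tau)f(t-\tau),$$

where $\alpha$ is bounded and $|\rho(t,\tau)|$ is bounded by an integrable function of $\tau$. Products of regular operators are regular. Up to regular operators, $D_0=-L$ and $D_1=L^2/2+\gamma_EL$.

The property that we need in N$^n$LO is

$$T=B\,e_n(\kappa L^2)+\sum_{k=1}^n\sum_{j=0}^{2k-1}a^kA_{kj}L^j,\qquad e_n(x)=\sum_{k=0}^n\frac{x^k}{k!},\qquad\kappa=2C_Aa, \tag{7}$$

with regular $A_{kj}$. The cuts affect only $B$ and the $A_{kj}$. **For $n=1$, Eq. (7) follows directly from Theorem 1.** For $n\ge2$ we derive it from two standard properties of perturbative QCD, which we take as input.

**Mass factorization.** The sum $\sigma_j=\sum_i\sigma_i^{\rm bare}\otimes Z_{ij}$ is finite, the convolution being in $z$ at fixed $\zeta$. The $a^k$ term of $Z$ consists of products of at most $k$ splitting functions, with poles of order at most $k$. The products with exactly $k$ factors sum to $\exp(aP/\epsilon)$. Every splitting function is regular, apart from a multiple of $L$ in the diagonal ones [15]. In particular $P_{gg}=-2C_AL+{}$regular.

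**Soft factorization.** The $a^k$ term of $\sigma_i^{\rm bare}$ has the form

$$h_{k0}(\zeta,\epsilon)\,\delta(\tau)+\sum_{l=1}^kh_{kl}(\zeta,\epsilon)\,\tau^{-1-2l\epsilon}+\rho_k(\zeta,\tau,\epsilon). \tag{8}$$

The pole of $h_{k0}$ has order at most $2k$, and those of the other coefficients have order at most $2k-1$. The Laurent coefficients are bounded in $\zeta$, those of $\rho_k$ by integrable functions of $\tau$.

Equation (8) expresses the fact that every parton in the cone is soft as $\tau\to0$. The cross-section is then a sum of hard functions times Wilson-line matrix elements, whose $l$-loop terms depend on a single scale. This factorization was derived for cone cross-sections in $e^+e^-$ annihilation in Ref. [16]. For our observable we have verified Eq. (8) only for $k=1$.

**Lemma.** *These two properties imply Eq. (7) for every $n$.*

The result is the familiar exponentiation of threshold logarithms [17]. We obtain it from the cancellation of poles, a method due to Vogt [18], which also controls the remainder.

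*Proof.* As an operator, $\tau^{-1-2l\epsilon}=\Gamma(-2l\epsilon)\,e^{2l\epsilon L}$. Assign degree one to $L$ and to $1/\epsilon$, and degree zero to regular operators. The $a^k$ terms of $\sigma^{\rm bare}$ and $Z$ both have degree at most $2k$. Since $Z$ commutes with $L$, the coefficient of $a^k\epsilon^{-m}$ in $\sigma_g$ has the form $\sum_{j\le2k-m}A_jL^j$ with regular $A_j$. The terms of maximal degree are

$$\sigma^{\rm top}=e^{-\kappa L/\epsilon}\sum_ka^k\epsilon^{-2k}\,\pi_k(e^{2\epsilon L}).$$

Here $\pi_k$ is a polynomial of degree at most $k$ with $\zeta$-dependent coefficients, and $\pi_0=B$.

Each pole coefficient of $\sigma_g$ vanishes. Dividing it by $L^{2k-m}$ and letting $N\to\infty$ at fixed $\zeta$ shows that $\sigma^{\rm top}$ is itself free of poles. Now multiply $\sigma^{\rm top}$ by the pole-free series

$$\exp\Big[-\frac{\kappa}{2\epsilon^2}\big(e^{2\epsilon L}-1-2\epsilon L\big)\Big].$$

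The product is $\sum_ka^k\epsilon^{-2k}q_k(e^{2\epsilon L})$, again with polynomials of degree at most $k$. As it has no poles, $q_k$ has a zero of order $2k$ at $1$. Hence $q_k=0$ for $k\ge1$, and the product equals $B$. At $\epsilon=0$ this gives $\sigma^{\rm top}=B\exp(\kappa L^2)$, which proves Eq. (7). ∎

## 4 The Exact Unfolding

An expansion of $T^{-1}$ in powers of $a$ contains the unbounded operators $a^kL^{2k}$, so stability cannot be seen order by order. We therefore invert the leading logarithms exactly, and define

$$G=\frac{1}{e_n(\kappa L^2)},\qquad W=B^{-1}\sum_{k=1}^n\sum_{j=0}^{2k-1}a^kA_{kj}L^jG .$$

In NLO the kernel of $G$ is

$$G(\tau)=\int_0^\infty dy\,\sin y\;\frac{\tau^{y\sqrt\kappa-1}}{\Gamma(y\sqrt\kappa)} .$$

Let $\|\cdot\|_p$ be the norm of ${\rm L}^p(I)$, with $1\le p\le\infty$. The domain of $T$ is ${\cal D}_p=L^{-2n}\,{\rm L}^p(I)$. For $p<\infty$ it contains every Lipschitz function, because the kernel of $L^{2n}/N$ is a polynomial in $\ln\tau$.

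**Theorem 2.** *Let $T$ have the form (7). For every $a>0$ and every $p$, it maps ${\cal D}_p$ one-to-one onto ${\rm L}^p(I)$, and*

$$g=G\sum_{m=0}^\infty(-W)^m\,\frac{Y-Y_0}{B}. \tag{9}$$

*The series converges faster than any geometric series. For every $v>0$ with Lipschitz-continuous $\ln v$, there is a constant $b$, independent of $a$ and $p$, such that*

$$\Big\|\frac{T^{-1}\delta Y}{v}\Big\|_p\le\beta\,\Big\|\frac{\delta Y}{Bv}\Big\|_p\quad\text{for all }\delta Y,\qquad\beta=1+b\min(\sqrt a,1). \tag{10}$$

Leading-order unfolding has $\beta=1$. The constant $b$ depends only on $n$, $I$, the bounds on $B^{-1}A_{kj}$ and the Lipschitz constant of $\ln v$.

*Proof.* We first use the equivalent norms $\|e^{-ct}f\|_p$ with $c\ge e$. In these norms a convolution $F$ is bounded by $\|F\|_c=\int_0^\infty d\tau\,e^{-c\tau}|F(\tau)|$. A regular operator is bounded independently of $c$ and $p$.

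*Step 1. There is a $c_0$, depending only on $n$, such that for $c\ge c_0$*

$$\|(\sqrt\kappa L)^jG\|_c\le{\rm const},\qquad0\le j\le2n, \tag{11}$$

*uniformly in $\kappa>0$ and $c$.*

The zeros $x_i$ of $e_n(x^2)$ are not real, since $e_n(x^2)\ge1$ on the real axis. They are simple, since $e_n(x)-e_n'(x)=x^n/n!$. By partial fractions it suffices to bound $(\sqrt\kappa L-x_i)^{-1}$.

Choose $|\omega|<\pi/2$ such that ${\rm Re}(x_ie^{i\omega})<0$. Then

$$(\sqrt\kappa L-x_i)^{-1}=e^{i\omega}\int_0^\infty dy\;\exp(y\,x_ie^{i\omega})\;N^{-\nu},\qquad\nu=y\sqrt\kappa\,e^{i\omega}.$$

For $\nu=\nu_1+i\nu_2$, the product formula for the Gamma function gives

$$\frac{\Gamma(\nu_1)^2}{|\Gamma(\nu)|^2}=\prod_{m\ge0}\Big(1+\frac{\nu_2^2}{(\nu_1+m)^2}\Big)\le\frac{1}{\cos^2\omega}\,\frac{\sinh\pi\nu_2}{\pi\nu_2}\le\frac{e^{\pi|\nu_2|}}{\cos^2\omega}.$$

Hence $\|N^{-\nu}\|_c=c^{-\nu_1}\Gamma(\nu_1)/|\Gamma(\nu)|\le1/\cos\omega$ whenever $\ln c\ge\frac\pi2|\tan\omega|$. The integral is then bounded by $[\cos\omega\,|{\rm Re}(x_ie^{i\omega})|]^{-1}$, which does not involve $\kappa$. This proves Eq. (11).

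*Step 2. Existence, uniqueness and uniform stability.*

From $L^{-1}=\int_0^\infty d\nu\,N^{-\nu}$ we get $\|L^{-1}\|_c\le1/\ln c$. For $j\le2k-1$ we can write

$$a^kL^jG=(2C_A)^{-k}L^{-(2k-j)}(\sqrt\kappa L)^{2k}G=a^k\kappa^{-j/2}(\sqrt\kappa L)^jG .$$

By Eq. (11), the two forms give

$$\|W\|\le\frac{\rm const}{\ln c}\quad(a>0),\qquad\|W\|\le{\rm const}\,\sqrt a\quad(a\le1).$$

Since $c$ is arbitrary, $W$ has spectral radius zero. The operator $G$ maps ${\rm L}^p$ one-to-one onto ${\cal D}_p$, because $L^{2n}G$ and its inverse, a polynomial in $L^{-1}$, are both bounded. The identity $TG=B(1+W)$ now proves bijectivity and Eq. (9).

Fix $c$, independently of $a$, such that $\|W\|\le1/2$. Then $T^{-1}B=G(1+W)^{-1}$ is bounded uniformly in $a$, and

$$T^{-1}B=G+O(\sqrt a) \tag{12}$$

in operator norm. Both statements also hold in the norm of Eq. (10), which is equivalent uniformly in $p$. It remains to estimate $G$ for small $a$.

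*Step 3. Up to $O(\sqrt a)$, the operator $G$ is an average.*

Put $\gamma(x)=1/e_n(x^2)$ and $d=\frac12\min_i|{\rm Im}\,x_i|$, and assume $\pi\sqrt\kappa\le d$. Then $\gamma(\sqrt\kappa\ln N)$ is analytic in the plane cut along the negative axis, and vanishes as $|N|\to0$ and $|N|\to\infty$. Cauchy's formula gives

$$G=\int_{-\infty}^\infty dy\,\varrho(y)\,\frac{e^y}{N+e^y},\qquad\varrho(y)=-\frac{\sqrt\kappa}{2\pi}\int_{-\pi}^\pi dy'\,\gamma'\big(\sqrt\kappa(y+iy')\big).$$

In the strip $|{\rm Im}\,x|\le d$ we have $|\gamma''(x)|\le{\rm const}/(1+|x|^2)$. Therefore

$$\varrho(y)=-\sqrt\kappa\,\gamma'(\sqrt\kappa y)+O\Big(\frac{\kappa}{1+\kappa y^2}\Big),$$

and the integral of the error term is $O(\sqrt\kappa)$.

The kernel of $e^y/(N+e^y)$ is the probability density $e^y\exp(-e^y\tau)$. Its mean is $e^{-y}$, and its mass on $[0,t_0]$ is at most $t_0e^y$. The region $y<0$ thus contributes $O(\sqrt\kappa)$ on this interval. For $y>0$, the function $-\sqrt\kappa\,\gamma'(\sqrt\kappa y)$ is non-negative, is $O(\sqrt\kappa)$, and integrates to $\gamma(0)=1$.

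It follows that $G(\tau)$ is a probability density with mean $O(\sqrt\kappa)$, up to a term of size $O(\sqrt\kappa)$ in ${\rm L}^1(0,t_0)$. Now $v(t-\tau)/v(t)\le1+{\rm const}\,\tau$ on $I$, and the Jacobian between $t$ and $\zeta$ can be absorbed into $v$. Hence

$$\|v^{-1}Gv\|\le\int_0^{t_0}d\tau\,|G(\tau)|\,(1+{\rm const}\,\tau)\le1+O(\sqrt\kappa).$$

Together with Eq. (12) and the uniform bound of Step 2, this proves Eq. (10). ∎

The sign of the double logarithm is essential. The symbol $1-\kappa L^2$ would vanish at $N_0=e^{1/\sqrt\kappa}$, and the kernel of its inverse would grow like $e^{N_0\tau}$.

Steps 1 and 2 also apply to matrices, with $G$ diagonal and $\kappa_i=2C_ia$. Two event selections therefore determine the gluon and quark singlet densities together, provided that their $2\times2$ Born matrix has a bounded inverse on $I$. The non-singlet densities remain an input.

## 5 Statistical and Systematic Error Bands

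Consider a counting experiment, $w\in\{0,1\}$, with luminosity ${\cal L}$ and a positive, Lipschitz-continuous distribution $Y$. Suppose that we want $g[\phi]=\int_Id\zeta\,\phi\,g$ for a bounded function $\phi$, for example a bin average. Let $\psi$ be the result of applying the transpose of $T^{-1}$ to $\phi$. It is bounded, by Theorem 2 with $p=1$. The weighted event count

$$\hat g[\phi]=\frac1{\cal L}\sum_{\text{events in }I}\psi(\zeta)-\int_Id\zeta\,\psi\,Y_0$$

has expectation value $g[\phi]$ for every gluon density, within the fixed-order theory.

**Statistical error.** The events form a Poisson process of intensity ${\cal L}Y$. The transpose of Eq. (10), with $p=2$ and $v=\sqrt Y/B$, gives

$${\rm Var}\,\hat g[\phi]=\frac1{\cal L}\int_Id\zeta\,\psi^2Y\;\le\;\frac{\beta^2}{\cal L}\int_Id\zeta\,\frac{\phi^2\,Y}{B^2}. \tag{13}$$

Apart from $\beta^2$, the right-hand side is the variance of a leading-order unfolding of the same data. The factor $\beta$ does not depend on $\phi$, and hence not on the bin width.

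No estimator which uses the $\zeta$ distribution and is unbiased for all gluon densities has a smaller variance. To see this, consider $g_\lambda=g+\lambda T^{-1}(\psi Y)$, for which $Y_\lambda=Y(1+\lambda\psi)$. The perturbation is bounded, so a strictly positive $g$ stays positive for small $\lambda$. At $\lambda=0$ the Fisher information is ${\cal L}\int\psi^2Y$, and $dg_\lambda[\phi]/d\lambda=\int\psi^2Y$. The Cramér–Rao bound is therefore ${\cal L}^{-1}\int\psi^2Y$, which $\hat g$ attains.

Equation (10) also shows that the problem has no flat directions. Any variation $\delta g\in{\cal D}_2$ is distinguished with

$$\Delta\chi^2={\cal L}\int_Id\zeta\,\frac{(T\delta g)^2}{Y}\;\ge\;\frac{\cal L}{\beta^2}\int_Id\zeta\,\frac{B^2\,\delta g^2}{Y}.$$

This holds in particular for a linear fit with any number of parameters.

**Systematic error.** Suppose that $Y-Y_0$ has an error of at most $\eta Y$, with arbitrary shape and correlations. The error may come from the detector, from binning, from the input densities or from missing orders. Equation (10), with $p=\infty$ and $v=Y/B$, gives the pointwise bound

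$$|\delta g(\zeta)|\le\beta\,\eta\,\frac{Y(\zeta)}{B(\zeta)}. \tag{14}$$

Now take a bin over which $Y$, $B$ and $g$ vary little and which contains $N_{\rm ev}$ events. Let $r_g=Bg/Y$ be the share of photon–gluon fusion. Adding Eqs. (13) and (14) in quadrature, as in Ref. [2], we obtain

$$\frac{\delta g}{g}\lesssim\frac{\beta}{r_g}\sqrt{\frac1{N_{\rm ev}}+\eta^2}\,. \tag{15}$$

This covers any luminosity and any systematic error, and contains no assumption on the shape of the gluon density.

## 6 Summary and Conclusions

The gluon density can be unfolded from jet data beyond leading order without a fit. For a narrow forward cone, the NLO distribution of the visible momentum fraction factorizes point by point. For a finite cone, Eq. (9) gives the unique $\overline{\rm MS}$ gluon density at every value of the coupling. Errors are amplified by at most $1+O(\sqrt{\alpha_s})$ relative to leading order, at any resolution, and the statistical error attains the Cramér–Rao bound.

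In NLO these statements are derived under conditions (a)–(c). In NNLO and beyond they also rest on the factorization properties stated in Section 3, which we have not proved. They concern the leading-twist, fixed-order equation, so hadronization, detector resolution and large logarithms of the bin width still limit the resolution that is physically useful. We have made no numerical study, and have not evaluated the constant $b$ for specific cuts. Doing so for HERA or the Electron-Ion Collider would allow a quantitative comparison with global fits.
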